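# A Short Analysis of Random Dictatorship for Heterogeneous Facility Location with Limited Resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the problem of building one of two facilities in $[0,1]$ for agents with approval preferences. Deligkas, Filos-Ratsikas and Voudouris proved that Random Dictatorship, with ties broken in favor of the optimal facility, has approximation ratio $3/2$ for the social welfare. Their proof characterizes the worst-case instances through a sequence of transformations. We give a proof of a few lines: cut the interval at a random point and complete three squares. The same method proves their conjecture that proportional tie-breaking also achieves $3/2$, and gives the exact ratio of every fixed tie-breaking probability.

## 1 Introduction

Facility location is the standard test case for approximate mechanism design without money [Procaccia and Tennenholtz, 2009]. In its heterogeneous version the facilities offer different services, so an agent cares about what is built as well as where. Deligkas, Filos-Ratsikas and Voudouris [2021], henceforth DFV, introduced a model in which there are not enough resources to build every facility.

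The main technical theorem of DFV is that a version of Random Dictatorship (RD) has approximation ratio exactly $3/2$. Their proof first removes the agents who approve both facilities. It then moves the supporters of the non-optimal facility to the endpoints, and the remaining agents to the endpoints or their median. Finally, it eliminates the median position and maximizes a rational function of four variables. We show that the theorem can be proved directly on an arbitrary instance.

### 1.1 Our setting

Each agent has a position in $[0,1]$ and approves one or both of two facilities. A mechanism builds one facility. An agent who approves it gains one minus her distance from it, and the other agents gain nothing. We consider two of the information settings of DFV.

- **Known-positions setting:** only preferences can be misreported.
- **General setting:** both preferences and positions can be misreported.

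RD lets a uniformly random agent build a facility she approves at her own position. Its versions differ in the *tie-breaking rule*, which applies when she approves both.

### 1.2 Discussion of our results

Our main contribution is a short, self-contained proof of the $3/2$ theorem (Theorem 3.2). The utility $1-|x-x'|$ is the probability that a random cut of the interval leaves $x$ and $x'$ together. A cut divides the agents into four groups, according to their side and the facility they would build. The optimal welfare is the expected size of one group, while the welfare of RD is at least the expected sum of the squared group sizes, divided by the number of agents. One quadratic inequality compares the two. The proof moves no agents and uses no medians, case distinctions or derivatives.

We then apply the cut to two questions that DFV left open. Theorem 4.3 proves their Conjecture 7.3, which improves their upper bound for the general setting from $2$ to $3/2$. Theorem 4.4 determines the ratio of the mechanism $p$-RD. The proof of Theorem 3.2 does not depend on these additions.

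| Tie-breaking rule | Setting | DFV | This paper |
|---|---|---|---|
| Optimal facility | Known positions | $3/2$ | $3/2$, short proof |
| Proportional | General | conjectured $3/2$ | $3/2$ |
| Fixed probability $p$ | General | at least $1.518$ | $1/\big(\sqrt{3-r/2}-1\big)$ |

*Table 1: Approximation ratios of the versions of RD. Here $r=\max\{p,1-p\}$.*

### 1.3 Related work

The closest work is that of DFV, which contains the only earlier proof of the $3/2$ theorem that we know of. The model, the three mechanisms and the tight instance in Theorem 3.2 are theirs. Our inequality (2) is the bound that they obtain by calculus in their last step, and the instances in Theorem 4.4 generalize the one in their Lemma 7.2. Statement numbers and open questions refer to their arXiv version; we have not compared it with the full text of the journal version.

Writing the line metric as an average of cut metrics is a classical device; see Deza and Laurent [1997]. What we add is its application to this problem. For a single facility and the social cost, Alon et al. [2009] analyze Random Dictatorship using the triangle inequality. Kanellopoulos and Voudouris [2025] study limited resources when the facility must be built at one of a set of candidate locations, and discuss other variants of the model.

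## 2 Preliminaries

There are $n\ge1$ agents. Agent $i$ has a position $x_i\in[0,1]$ and approves a nonempty subset of the facilities $\{1,2\}$. We set $t_{ij}=1$ if she approves facility $j$, and $t_{ij}=0$ otherwise. Let $n_j=\sum_i t_{ij}$.

If facility $j$ is built at $x$, agent $i$ has utility $t_{ij}(1-|x_i-x|)$, and the *social welfare* is
$$W(j,x)=\sum_i t_{ij}\,(1-|x_i-x|).$$
Let $W^*=\max_{j,x}W(j,x)$. The *optimal facility* is the one that attains this maximum; if both do, a fixed order decides. We write $W(M)$ for the expected welfare of a mechanism $M$. Its *approximation ratio* is the supremum of $W^*/W(M)$ over all instances.

A deterministic mechanism is *group-strategyproof* if no coalition has a joint misreport that strictly benefits all its members. A randomized mechanism is *universally group-strategyproof* if it is a distribution over such mechanisms.

## 3 Known-positions setting

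We begin with the mechanism of the main theorem.

> **Random Dictatorship (RD)**
> 1. Draw a dictator $i$ uniformly from the agents.
> 2. Build at $x_i$ the optimal facility if $i$ approves it, and the other facility otherwise.

For completeness, we first prove its incentive guarantee (Theorem 5.2 of DFV).

**Theorem 3.1.** *RD is universally group-strategyproof when positions are known.*

*Proof.* Fix the dictator, let $j$ be the facility built under truthful reports, and suppose that all members of some coalition gain by misreporting. The dictator already has utility $1$, so she is not a member, and the location does not change. Hence the facility changes to the other one, $j'$. This means that the dictator approves both facilities, and that every member approves only $j'$.

Misreports by such agents can only add approvals of $j$ and remove approvals of $j'$. So $\max_x W(j,x)$ does not decrease and $\max_x W(j',x)$ does not increase. Thus $j$ is still built, a contradiction. ∎

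We now prove the main theorem (Theorem 5.6 of DFV).

**Theorem 3.2.** *RD has approximation ratio exactly $3/2$.*

*Proof.* Rename the facilities so that facility $1$ is the optimal one, and let $W^*=W(1,y)$. Let $j_i$ be the facility that agent $i$ builds as dictator, so $j_i=1$ exactly when she approves facility $1$.

Draw $z$ uniformly from $[0,1]$ and cut the interval into the *sides* $[0,z]$ and $(z,1]$. Two points $x,x'$ lie on the same side with probability $1-|x-x'|$. Therefore
$$W(j,x)=\mathbb E\big[\text{number of agents on the side of $x$ who approve } j\big].\tag{1}$$

Divide the agents into four groups according to their side and the value of $j_i$. Call the sizes $g_1,\dots,g_4$, where $g_1$ counts the agents on the side of $y$ with $j_i=1$. By (1), $W^*=\mathbb E[g_1]$.

Everyone in the group of agent $i$ is on her side and approves $j_i$. So, again by (1), $W(j_i,x_i)$ is at least the expected size of her group. Summing over $i$ gives
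$$n\,W(\mathrm{RD})\ \ge\ \mathbb E\big[g_1^2+g_2^2+g_3^2+g_4^2\big].$$
Since $g_1+g_2+g_3+g_4=n$, we have
$$g_1^2+g_2^2+g_3^2+g_4^2\ =\ \frac23\,n g_1+\sum_{h=2}^4\Big(g_h-\frac{g_1}{3}\Big)^2\ \ge\ \frac23\,n g_1.\tag{2}$$
Taking expectations yields $W(\mathrm{RD})\ge\frac23W^*$.

For tightness, take six agents who each approve one facility. Facility $1$ has three supporters at $0$ and one at $1$, and facility $2$ has one supporter at each endpoint. Then $W^*=3$ and $W(\mathrm{RD})=(9+1+1+1)/6=2$. ∎

## 4 General setting

When positions are private, an agent can manipulate RD by changing which facility is optimal (Lemma 7.1 of DFV). DFV therefore proposed two tie-breaking rules that ignore positions.

> **$p$-RD and Proportional RD**
> 1. Draw a dictator $i$ uniformly from the agents.
> 2. If she approves just one facility, build it at $x_i$.
> 3. Otherwise, build at $x_i$ facility $1$ with probability $p$, and facility $2$ with probability $1-p$.
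>
> In $p$-RD, the number $p\in[0,1]$ is a constant. In Proportional RD, $p=n_1/(n_1+n_2)$.

**Lemma 4.1.** *Both mechanisms are universally group-strategyproof in the general setting.*

*Proof.* Implement step 3 by drawing $\theta$ uniformly from $[0,1]$ and building facility $1$ if and only if $\theta\le p$. Fix $\theta$ and the dictator, and let $j$ be the facility built under truthful reports. As in Theorem 3.1, a successful coalition excludes the dictator, must change the facility in step 3, and consists of agents who do not approve $j$. Their misreports cannot decrease $n_j/(n_1+n_2)$, so $j$ is still built. ∎

To bound the ratios we use the same random cut, but now count the agents who approve both facilities separately. Rename the facilities so that $W^*=W(1,y)$. Let $q$ be the probability that step 3 builds facility $2$; it does not depend on the cut. Denote the numbers of agents as follows.

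| | Approve only 1 | Approve both | Approve only 2 |
|---|---|---|---|
| Side of $y$ | $a$ | $b$ | $c$ |
| Other side | $d$ | $e$ | $f$ |

Put $s=a+b$, $D=d+e/2$ and $F=f+e/2$, so that $n=s+c+D+F$. Define
$$L(q)=s^2+c^2+D^2+F^2+\tfrac12e^2-q\,ab+(1+q)\,bc.$$
For fixed counts, $L$ is affine in $q$.

**Lemma 4.2.** *If $M$ is either mechanism, then $W^*=\mathbb E[s]$ and $n\,W(M)\ge\mathbb E[L(q)]$. Moreover, every cut satisfies $L(0)\ge\frac23ns$ and, for every real $\lambda$,*
$$L(q)-\lambda ns=\sigma^2+\Big(1-\lambda-\tfrac34\lambda^2\Big)s^2+(\lambda^2-q)\,ab+(1+q-2\lambda)\,bc,\tag{3}$$
*where*
$$u=c-\tfrac\lambda2(a-b),\quad v=F-\tfrac\lambda2s,\quad w=D-\tfrac\lambda2s,\quad \sigma=\sqrt{u^2+v^2+w^2+\tfrac12e^2}.$$

*Proof.* By (1), $W^*=\mathbb E[s]$, and $n\,W(M)$ is the expectation of the sum of two terms, one for the dictators on each side. The term for the side of $y$ is
$$\big(a+(1-q)b\big)(a+b)+(c+qb)(b+c)=s^2+c^2-q\,ab+(1+q)\,bc.$$
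The term for the other side is
$$
\begin{aligned}
\big(d+(1-q)e\big)(d+e)+(f+qe)(e+f)&=d^2+e^2+f^2+(2-q)de+(1+q)ef\\
&\ge d^2+e^2+f^2+de+ef\\
&=D^2+F^2+\tfrac12e^2.
\end{aligned}
$$
Their sum is therefore at least $L(q)$.

Next, (2) holds for any four reals with sum $n$, so $L(0)\ge s^2+c^2+D^2+F^2\ge\frac23ns$.

Finally, using $a-b=s-2b$ and $(a-b)^2=s^2-4ab$, we expand
$$\sigma^2=c^2+D^2+F^2+\tfrac12e^2-\lambda s(n-s)+2\lambda bc+\tfrac34\lambda^2s^2-\lambda^2ab.$$
Subtracting this from $L(q)-\lambda ns$ gives (3). ∎

We can now settle the conjecture.

**Theorem 4.3.** *Proportional RD has approximation ratio exactly $3/2$.*

*Proof.* The six-agent instance in Theorem 3.2 has no agent who approves both facilities, so it gives the lower bound. For the upper bound, by Lemma 4.2 it suffices to show that $L(q)\ge\frac23ns$ for every cut, where $q=n_2/(n_1+n_2)$. With $\lambda=2/3$, identity (3) reads
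$$L(q)-\tfrac23ns=\sigma^2+\big(\tfrac49-q\big)ab+\big(q-\tfrac13\big)bc.\tag{4}$$

- **Case $q\le4/9$.** We have $L(0)\ge\frac23ns$ by Lemma 4.2, and $L(4/9)\ge\frac23ns$ by (4). The claim follows because $L$ is affine.

- **Case $q>4/9$.** By (4), it suffices to show that $(q-\frac49)ab\le\sigma^2$. Since $n_1=a+b+d+e$ and $n_2=b+c+e+f$, substitution gives
$$5n_2-4n_1=\Big(5u+5v-4w+\frac e2\Big)-2a-\frac b3.$$
By the Cauchy–Schwarz inequality, the expression in parentheses is at most $\sqrt{25+25+16+\frac12}\;\sigma\le9\sigma$. As $n_1+n_2\ge2b$, we obtain
$$18b\big(q-\tfrac49\big)\le9(n_1+n_2)\big(q-\tfrac49\big)=5n_2-4n_1\le9\sigma-2a.$$
Multiplying by $a/18$ gives
$$\big(q-\tfrac49\big)ab\le\frac{a\sigma}2-\frac{a^2}9\le\sigma^2,$$
where the last step uses $a\sigma/2\le\sigma^2+a^2/16$. ∎

The same identity gives the exact ratio for a constant probability.

**Theorem 4.4.** *Let $p\in[0,1]$, $r=\max\{p,1-p\}$ and $\lambda=\sqrt{3-r/2}-1$. Then $p$-RD has approximation ratio exactly $1/\lambda$. In particular, the best choice is $p=1/2$, with ratio $2(2+\sqrt{11})/7\approx1.519$.*

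*Proof.* Since $\frac12\le r\le1$, we have $0<\lambda<\frac23$. Hence $r>\lambda^2$ and $1+r>2\lambda$. The definition of $\lambda$ gives $1-\lambda-\frac34\lambda^2=\frac14(r-\lambda^2)$. So (3), evaluated at $r$, becomes
$$L(r)-\lambda ns=\sigma^2+\tfrac14(r-\lambda^2)(a-b)^2+(1+r-2\lambda)\,bc\ \ge\ 0.$$
Also $L(0)\ge\frac23ns\ge\lambda ns$. Since $L$ is affine and $0\le q\le r$, we get $L(q)\ge\lambda ns$. Lemma 4.2 now gives the upper bound.

For the lower bound, assume by symmetry that step 3 builds facility $2$ with probability $r$. Let $k$ be a positive integer and $\ell=\lfloor\lambda k\rfloor$. At $0$, place $k$ agents who approve only facility $1$ and $k$ who approve both. At $1$, place $\ell$ agents who approve only facility $1$ and $\ell$ who approve only facility $2$. Then $W^*\ge2k$, and the expected welfare of the mechanism is
$$\frac{(4-r)k^2+2\ell^2}{2k+2\ell}.$$
Letting $k\to\infty$ and using $4-r=4\lambda+2\lambda^2$, we find that the approximation ratio is at least
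$$\frac{4(1+\lambda)}{4-r+2\lambda^2}=\frac1\lambda.\qquad∎$$

## 5 Conclusion and open problems

A random cut reduces the analysis of Random Dictatorship to an inequality between a few counts. This gives a short proof of the $3/2$ theorem, and shows that the same ratio is attainable when both positions and preferences are private.

The six-agent instance shows that no tie-breaking rule can improve on $3/2$. It does not rule out other randomized strategyproof mechanisms, and determining their best ratio is the natural next question. It would also be interesting to see whether random cuts help when several facilities are built, especially when an agent's utility is not additive over them.

## References

- N. Alon, M. Feldman, A. D. Procaccia and M. Tennenholtz. Strategyproof approximation mechanisms for location on networks. arXiv:0907.2049, 2009.
- A. Deligkas, A. Filos-Ratsikas and A. A. Voudouris. Heterogeneous facility location with limited resources. arXiv:2105.02712, 2021. Later versions in AAAI 2022 and *Games and Economic Behavior* 139:200–215, 2023.
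- M. M. Deza and M. Laurent. *Geometry of Cuts and Metrics*. Springer, 1997.
- P. Kanellopoulos and A. A. Voudouris. Truthful facility location with candidate locations and limited resources. arXiv:2505.03391, 2025.
- A. D. Procaccia and M. Tennenholtz. Approximate mechanism design without money. In *Proceedings of the 10th ACM Conference on Electronic Commerce*, 2009.
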